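\documentclass[12pt]{amsart}
\usepackage{a4,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ABar}{\bar{\mathbf{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IntI}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Pol}{\mathrm{Pol}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\title[Congruence preserving functions of Mal'cev algebras]{Deciding finite generation of congruence preserving functions and affine completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the finite Mal'cev algebras whose clone of congruence preserving functions is finitely generated, and we give an algorithm that decides this property and finds generators. It follows that affine completeness is decidable for finite Mal'cev algebras of finite type, in particular for finite groups. We also show that the congruence lattice alone does not determine finite generation.
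\end{abstract}
\maketitle

\section{Motivation}\label{sec:mot}

The operations that preserve all congruences of an algebra $\A$ form a clone $\Comp(\A)$. It contains the clone $\Pol(\A)$ of polynomial functions, and $\A$ is called \emph{affine complete} if the two are equal. For finite $\A$, the members of $\Comp(\A)$ of any one arity can be listed. The difficulty is to know whether new functions keep appearing as the arity grows. Aichinger, Lazi\'c and Mudrinski raised the following problem.

\begin{que}[{cf.\ \cite[Question 1.1]{ALM}}]\label{que:main}
For which finite algebras $\A$ does $\Comp(\A)$ have a finite set of generators?
\end{que}

Let us recall what is known. In \cite{ALM}, the question is answered for finite nilpotent groups, for finite expanded groups whose ideal lattice has no four element Boolean interval, and for finite Mal'cev algebras with a simple congruence lattice. Each of these answers is a condition on the congruence lattice. Aichinger and Horv\'ath \cite{AH} used a related lattice condition to determine when \emph{every} clone between $\Pol(\A)$ and $\Comp(\A)$ is finitely generated; their result concerns Mal'cev algebras of finite type that are products of nilpotent algebras of prime power order.

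Affine completeness is known to be decidable for finite nilpotent groups \cite{AE} and for finite supernilpotent Mal'cev algebras \cite{AM}. One can also decide whether a finite algebra generates an affine complete variety \cite{KP}. Whether affine completeness of an arbitrary finite group is decidable is stated as an open problem in the 2026 paper of Aichinger, Kapl and Rossi \cite[Section 1]{AKR}.

We answer Question~\ref{que:main} for all finite Mal'cev algebras, with no assumption on the congruence lattice. For groups, this has the following consequence.

\begin{thm}\label{thm:groups}
There are algorithms that decide, from the multiplication table of a finite group $\mathbf G$, whether $\Comp(\mathbf G)$ is finitely generated and whether $\mathbf G$ is affine complete.
\end{thm}

The general criterion (Theorem~\ref{thm:main}) is stated in terms of commutators. The lattice criterion of \cite{ALM} extends to a larger class of algebras (Theorem~\ref{thm:ap}), but no condition on the abstract congruence lattice can cover even all finite modules (Theorem~\ref{thm:example}).

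\section{Results}\label{sec:results}

A \emph{Mal'cev algebra} has a term operation $m$ with $m(x,x,y)=m(y,x,x)=y$. Members of $\Comp(\A)$ are also called \emph{compatible}, and we put $\ABar:=(A,\Comp(\A))$. We use the binary commutator of \cite{FM} and the higher commutators of \cite{Bu,AM}. A congruence $\alpha$ is \emph{nilpotent} if the series $\alpha,[\alpha,\alpha],[\alpha,[\alpha,\alpha]],\dots$ reaches $\mathbf 0$. It is \emph{supernilpotent} if some higher commutator $[\alpha,\dots,\alpha]$ equals $\mathbf 0$.

\begin{de}
Let $p$ be a prime. A congruence of a finite algebra is a \emph{$p$-congruence} if the size of each of its classes is a power of $p$.
\end{de}

\begin{thm}\label{thm:main}
For a finite Mal'cev algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\Comp(\A)$ is finitely generated.
\item For every prime $p$ and every finite algebra $\B$ in the variety generated by $\ABar$, each nilpotent $p$-congruence of $\B$ is supernilpotent.
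\end{enumerate}
\end{thm}

\begin{thm}\label{thm:alg}
There is an algorithm that takes the universe and the congruences of a finite Mal'cev algebra $\A$ and decides whether $\Comp(\A)$ is finitely generated. If it is, the algorithm returns a number $M$ such that the $M$-ary members generate $\Comp(\A)$.
\end{thm}

\begin{cor}\label{cor:ac}
Affine completeness is decidable for finite Mal'cev algebras of finite type.
\end{cor}

Since $\A$ may be replaced by $\ABar$, both theorems hold whenever $\Comp(\A)$ contains a Mal'cev operation. The number $M$ comes from a terminating search; we give no closed formula for it and make no claim of efficiency.

We take the following lattice notions from \cite{ALM}. An element \emph{cuts} a lattice if it is comparable with every element. A bounded lattice \emph{splits} if there are $\delta<\mathbf 1$ and $\eps>\mathbf 0$ such that every element lies below $\delta$ or above $\eps$. A lattice has (AP) if any two prime intervals with the same lower end are projective.

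\begin{thm}\label{thm:ap}
Let $\A$ be a finite Mal'cev algebra such that $\Con(\A)$ has {\rm (AP)}, and let $\sigma_0<\dots<\sigma_n$ be the elements that cut $\Con(\A)$. Then $\Comp(\A)$ is finitely generated if and only if no interval $\IntI[\sigma_i,\sigma_{i+1}]$ with more than two elements splits.
\end{thm}

A finite modular lattice has (AP) if it is simple or has no four element Boolean interval. Hence Theorems 2.2, 2.4 and 2.6 of \cite{ALM} are special cases of Theorem~\ref{thm:ap}.

\begin{thm}\label{thm:example}
There are modules $\mathbf M$ and $\mathbf M'$ of order $5^{11}$ with isomorphic congruence lattices such that $\Comp(\mathbf M)$ is finitely generated and $\Comp(\mathbf M')$ is not.
\end{thm}

Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, and the other results in Section~\ref{sec:proofs}.

\section{Preliminaries from universal algebra}\label{sec:prelim}

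We use the following standard facts about Mal'cev algebras \cite{FM}. Reflexive subalgebras of the square are congruences. The congruence generated by $(b,c)$ consists of the pairs $(g(b),g(c))$, where $g$ is a unary polynomial. A class of an abelian congruence is an abelian group under $m(x,o,y)$, for any $o$ in the class, and unary polynomials induce affine maps between these groups. In a nilpotent Mal'cev algebra, the maps $x\mapsto m(x,b,c)$ and $x\mapsto m(c,b,x)$ are bijective, and all classes of a congruence have the same size.

\begin{pro}[{Mayr and Szendrei \cite[Sections 3 and 4]{MS}}]\label{pro:ms}
In a finite Mal'cev algebra of finite type, every nilpotent $p$-congruence is supernilpotent.
\end{pro}

For the congruence $\mathbf 1$ this is \cite[Proposition 3.5]{ALM}, which rests on \cite{Ke99}. The general case is reduced to it in \cite{MS} by forming an algebra on the product of the congruence classes. We apply supernilpotence only through the following instance of the term condition that defines it.
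\begin{itemize}
\item[(S)] If $(b,c)$ lies in a supernilpotent congruence, then there is $n\ge2$ such that every $n$-ary polynomial that is constant on $\{b,c\}^n\setminus\{(b,\dots,b)\}$ is constant on $\{b,c\}^n$.
\end{itemize}

A \emph{$p$-loop} is a finite centrally nilpotent loop whose order is a power of $p$. Subloops, quotients and finite products of $p$-loops are $p$-loops. A maximal subloop of a $p$-loop is normal with quotient $\Z_p$, and the translations of a $p$-loop generate a $p$-group \cite[Chapter VI]{Br}. We write loops additively, and define $x-y$ by $(x-y)+y=x$. In a finite loop, $-$ is a term operation of $+$.

Until the end of Section~\ref{sec:test}, $\A$ is a finite Mal'cev algebra with $|A|\ge2$. We write $C$ for $\Comp(\A)$, $C_k$ for its $k$-ary part, and $D_k$ for the clone generated by $C_k$. For a clone $D$ and $X\subseteq A^n$, we let $D(X)$ be the set of restrictions to $X$ of the $n$-ary members of $D$. Congruences are applied to tuples coordinatewise.

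For each prime quotient $\mu\prec\nu$ of $\ABar$, choose a minimal set $U$ in the sense of tame congruence theory. We call the chosen sets \emph{sorts}. We have $\mu|_U\ne\nu|_U$, and $U=e_U(A)$ for some $e_U\in C_1$ with $e_U\circ e_U=e_U$. Minimal sets of Mal'cev algebras have type $\mathbf2$ or $\mathbf3$ and empty tails. Hence one of the following holds \cite[2.8, 4.17, 4.31, 4.36, 8.5, 9.14, 13.9]{HM}.
\begin{itemize}
\item $|U|=2$, and $C$ induces all operations on $U$. We call $U$ \emph{Boolean}.
\item The induced algebra $\ABar|_U$ is a nilpotent Mal'cev algebra whose order is a power of a prime $p$, and each of its idempotent unary polynomials is the identity or constant. We call $U$ a \emph{$p$-sort}.
\end{itemize}
We fix $o=o_U\in U$ and make $U$ a loop with zero $o$. On a Boolean sort we use addition modulo $2$. On a $p$-sort we put $x+y:=e_U(m(x,o,y))$, which yields a $p$-loop. In both cases $+$ is the restriction of a member of $C_2$. Functions with values in $U$ are added pointwise.

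The next lemma says that the sorts cover $\ABar$ in the sense of \cite{Ke01}. Its proof is the familiar argument with forks (cf.\ \cite{Ai,AMM}).

\begin{lem}\label{lem:cover}
There are $\lambda\in C_l$ and $\rho_1,\dots,\rho_l\in C_1$ such that each $\rho_i$ maps $A$ into a sort and $\lambda(\rho_1(x),\dots,\rho_l(x))=x$ for all $x\in A$.
\end{lem}

\begin{proof}
Let $S\subseteq C_1$ be the subalgebra of $\ABar^A$ generated by all $e_U\circ g$ with $g\in C_1$. We show that $S=C_1$. Let $A=\{a_1,\dots,a_n\}$ and $j\le n$. The pairs $(f(a_j),g(a_j))$, where $f,g\in C_1$ agree on $a_1,\dots,a_{j-1}$, form a congruence $\beta$. Using $S$ in place of $C_1$, we obtain a congruence $\beta'\le\beta$. Composition with $e_U$ shows that $\beta$ and $\beta'$ agree on every sort. So no prime quotient lies between them, and $\beta=\beta'$.

Suppose that $f\in C_1$ agrees with $g\in S$ on $a_1,\dots,a_{j-1}$. Let $g_1,g_2\in S$ witness $(f(a_j),g(a_j))\in\beta'$. Then $m(g_1,g_2,g)\in S$ agrees with $f$ on $a_1,\dots,a_j$. Induction on $j$ gives $f\in S$.
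\end{proof}

We fix a number $r$ that is at least $3$, at least $l$, and at least the sum of the sizes of all sorts. All these data can be found by finite searches.

For congruences $\gamma,\eps$ and a sort $U$, we put
\[
\gamma^*:=\bigwedge\{\theta\mid\theta\not\le\gamma\},\qquad
\eps_*:=\bigvee\{\theta\mid\theta\not\ge\eps\},\qquad
U[\eps]:=U\cap o/\eps,
\]
where $\theta$ ranges over $\Con(\A)$. Then $U[\eps]$ is a subloop of $U$, and $\eps\le(\eps_*)^*$. For a statement $\Sigma$ and $u\in U$, the expression $[\Sigma]\cdot u$ stands for $u$ if $\Sigma$ holds, and for $o_U$ otherwise. The following is a variant of \cite[Proposition 3.1]{ALM}.

\begin{lem}\label{lem:cut}
Let $\gamma\in\Con(\A)$.
\begin{enumerate}
\item Let $o\in A$, let $X\subseteq A^n$ be a union of $\gamma$-classes, and let $f:X\to o/\gamma^*$ preserve all congruences. Then the extension of $f$ by the value $o$ lies in $C_n$.
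\item If $U$ is a sort with $U=U[\gamma^*]$, then for all $n$ and $\bar a\in A^n$, the function $(\bar x,z)\mapsto[\bar x\equiv_\gamma\bar a]\cdot e_U(z)$ lies in $D_2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\theta\le\gamma$, then two $\theta$-related tuples are both in $X$ or both outside $X$. If $\theta\not\le\gamma$, then all values of the extension lie in $o/\theta$. This proves (1). Item (2) follows from (1) for $n=1$, and by composition for larger $n$.
\end{proof}

\section{Generators for the compatible functions}\label{sec:local}

We first find a generating set of $C$ in which large arities occur in only one way.

\begin{de}
A function $f:A^n\to U$ into a sort is \emph{$N$-local} if
\[
f(\bar x)=[\bar x\equiv_\gamma\bar a]\cdot h(x_{i_1},\dots,x_{i_N})
\]
for some $\gamma\in\Con(\A)$, $\bar a\in A^n$, indices $i_1,\dots,i_N$, and $h\in C_N$ with values in $U[\gamma^*]$.
\end{de}

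Such functions are compatible by Lemma~\ref{lem:cut}.

\begin{thm}\label{thm:local}
One can compute $N\ge1$ such that every compatible function $A^n\to U$ into a sort lies in the subloop of $U^{A^n}$ generated by the $N$-local functions. Consequently, $C$ is generated by $C_r$ and the $N$-local functions.
\end{thm}

To prepare the proof, fix a sort $U$, a congruence $\eps>\mathbf0$, and a linear order on $A$. Put $V:=U[\eps]$ and $\gamma:=\eps_*$, so that $V\subseteq U[\gamma^*]$. A \emph{box} of dimension $n$ is a $\gamma$-class $X$ of $A^n$, ordered lexicographically. Fixing some coordinates gives a \emph{slice} of $X$, which we identify with a box of the corresponding dimension. Let $W(X)$ be the loop of all congruence preserving maps $X\to V$. A map lies in $W(X)$ if and only if its restrictions to all one-dimensional slices preserve congruences.

We regard tuples as words, and by a subword we mean a subsequence. For a word $\bar a$, put
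\[
\Phi(\bar a):=\{f(\bar a)\mid f\in W(\bar a/\gamma),\ f(\bar x)=o\text{ for all }\bar x\in\bar a/\gamma\text{ with }\bar x<\bar a\}.
\]
Restriction to a slice shows that $\Phi(\bar a)\subseteq\Phi(\bar a')$ whenever $\bar a'$ is a subword of $\bar a$. By Higman's lemma \cite{Hi}, for each $v\in V$ there are only finitely many minimal words $\bar a$ with $v\notin\Phi(\bar a)$. So there is $k\ge1$ such that every word $\bar a$ satisfies
\begin{equation}\label{eq:phi}
\Phi(\bar a)=\bigcap\{\Phi(\bar a')\mid\bar a'\text{ is a subword of }\bar a\text{ of length at most }k\}.
\end{equation}
This use of Higman's lemma comes from \cite{Ai,AMM}, and it does not tell us how to find $k$. The next lemma, an analogue of Buchberger's criterion for Gr\"obner bases, does.

\begin{lem}\label{lem:buch}
Let $k\ge1$. If \eqref{eq:phi} holds for all words of length at most $k|V|$, then it holds for all words.
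\end{lem}

\begin{proof}
Let $I$ be an initial segment of a box $X$. Call $f:I\to V$ \emph{consistent} if for every slice $S$ of dimension at most $k$, the map $f|_{S\cap I}$ extends to a member of $W(S)$. We claim that every consistent map extends to a member of $W(X)$.

Suppose first that $X$ has dimension at most $k|V|$. We use induction on $|I|$; the case $I=\emptyset$ is clear. Let $\bar a$ be the last point of $I$, and let $g\in W(X)$ agree with $f$ before $\bar a$. Put $v:=f(\bar a)-g(\bar a)$. On each slice through $\bar a$ of dimension at most $k$, we subtract $g$ from an extension of $f$. This shows that $v$ lies in the right hand side of \eqref{eq:phi}. Hence some $g'\in W(X)$ vanishes before $\bar a$ and has the value $v$ at $\bar a$. Then $g'+g$ extends $f$.

Now let $X$ be arbitrary, let $f$ be consistent on $I\neq X$, and let $\bar a$ be the first point outside $I$. Suppose that no value at $\bar a$ keeps $f$ consistent. For each $v\in V$, choose a slice $S_v$ through $\bar a$, of dimension at most $k$, on which the value $v$ fails. All $S_v$ lie in one slice $S$ of dimension at most $k|V|$. By the first case, $f|_{S\cap I}$ extends to some $f'\in W(S)$. The value $v=f'(\bar a)$ does not fail on $S_v$, a contradiction. So $f$ extends point by point to a consistent map on $X$. This map lies in $W(X)$ because $k\ge1$, and the claim is proved.

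Finally, let $v$ lie in the right hand side of \eqref{eq:phi}. The map with value $o$ before $\bar a$ and value $v$ at $\bar a$ is consistent, and therefore $v\in\Phi(\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For each $U$ and each $\eps>\mathbf0$, we try $k=1,2,\dots$ until the hypothesis of Lemma~\ref{lem:buch} holds. Let $k$ be the largest number found in this way. Let $N$ be the number of words over $A$ of length at most $k$, including the empty word.

We prove the first assertion for functions with values in $U[\eps]$ by induction on $\eps$. The case $\eps=\mathbf0$ is trivial. For $\eps>\mathbf0$ we use the notation above. By Lemma~\ref{lem:cut}, we may identify members of $W(X)$ with compatible functions that vanish outside the box $X$. A compatible function into $V$ is the sum of its restrictions to the boxes. So it suffices to prove $G=W(X)$, where $G$ is the set of those members of $W(X)$ that lie in the loop generated by the $N$-local functions. We show:
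\begin{itemize}
\item[$(*)$] For all $\bar a\in X$ and $v\in\Phi(\bar a)$, some $g\in G$ vanishes before $\bar a$ and satisfies $g(\bar a)=v$.
\end{itemize}
This is enough. Indeed, if $\bar a$ is the first point at which $f\in W(X)$ does not vanish, then $(*)$ gives $g\in G$ such that $f-g$ vanishes up to and including $\bar a$, and we continue with $f-g$.

Call a letter \emph{high} if it is not the least element of its $\gamma$-class. Let $J$ be the set of positions of high letters in $\bar a$.

Suppose that $|J|<N$. Let $h$ witness $v\in\Phi(\bar a|_J)$, and put $g(\bar x):=h(\bar x|_J)$ for $\bar x\in X$. By Lemma~\ref{lem:cut}, $g$ is $N$-local. If $\bar x\in X$ and $\bar x<\bar a$, then the first position at which they differ lies in $J$. Thus $\bar x|_J<\bar a|_J$ and $g(\bar x)=o$.

Suppose that $|J|\ge N$. As we read $\bar a$ from left to right, the set of subwords of length at most $k$ of the prefix read so far grows at most $N-1$ times. Hence $\bar a=\bar u c\bar w$, where $c$ is high and $\bar u$ and $\bar uc$ have the same subwords of length at most $k$. Appending $c\bar w$ to both, we see that the same is true of $\bar a$ and $\bar a':=\bar ucc\bar w$. By \eqref{eq:phi}, $v\in\Phi(\bar a')$; let $f$ be a witness. For $z\in c/\gamma$, obtain $f_z\in W(X)$ from $f$ by fixing the inserted coordinate at $z$.

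Let $c_0<c$ be the least element of $c/\gamma$. Then $f_c$ vanishes before $\bar a$ and $f_c(\bar a)=v$, whereas $f_{c_0}$ vanishes up to and including $\bar a$. Since $\gamma=\eps_*$, there is a chain $c_0,c_1,\dots,c_s=c$ in $c/\gamma$ with $(c_{j-1},c_j)\in\theta_j$ and $\theta_j\not\ge\eps$. The function $g_j:=f_{c_j}-f_{c_{j-1}}$ has values in $U[\eps\wedge\theta_j]$, so $g_j\in G$ by the induction hypothesis. We have
\[
f_c=g_s+(g_{s-1}+\dots+(g_1+f_{c_0})\cdots).
\]
Replacing $f_{c_0}$ by $o$ on the right gives a member of $G$ that agrees with $f_c$ up to and including $\bar a$. This proves $(*)$.

The last assertion of the theorem follows from $f=\lambda(\rho_1\circ f,\dots,\rho_l\circ f)$.
\end{proof}

The induction over smaller ranges was suggested by the approximation method of Derksen and Sidman \cite{DS} for graded modules.

\section{Functions between sorts of different characteristic}\label{sec:coprime}

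\begin{lem}\label{lem:fixed}
Let $X$ be a finite product of $p$-sorts, and let $U$ be a sort that is not a $p$-sort. Every $f\in C(X\times A^k)$ with values in $U$ lies in the loop generated by the functions
\[
(\bar x,\bar y)\mapsto[\bar x\equiv_\gamma\bar a]\cdot h(\bar y),
\]
where $\gamma\in\Con(\A)$, $\bar a\in X$, and $h\in C_k$ has values in $U[\gamma^*]$.
\end{lem}

\begin{proof}
We use induction on the least $\eps$ such that $f$ has values in $U[\eps]$, and we may assume $\eps>\mathbf0$. Put $\gamma:=\eps_*$. By composing with the retractions onto the factors of $X$, we extend $f$ to a total compatible function with the same range. So Lemma~\ref{lem:cut} allows us to treat the $\gamma$-classes of $X$ separately. Fix $\bar a\in X$ and put $X':=X\cap\bar a/\gamma$. We may assume that $f$ lies in the loop $W$ of those members of $C(X\times A^k)$ that have values in $U[\eps]$ and vanish outside $X'\times A^k$.

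For $\theta\not\ge\eps$, the members of $W$ with values in $U[\eps\wedge\theta]$ form a normal subloop $W_\theta$, the kernel of reduction modulo $\theta$. The subloop $G$ generated by these $W_\theta$ is normal, and the induction hypothesis gives the assertion for all members of $G$. Moreover, $p$ does not divide $|G|$. If $U$ is a $q$-sort, this holds because $G$ is a $q$-loop. If $U$ is Boolean, then $\eps$ is generated by $U^2$, and $G$ is trivial.

For $\bar w\in X'$, put $t_{\bar w}(\bar x):=(\bar x-\bar a)+\bar w$. These permutations of the $p$-loop $X$ generate a $p$-group $\Pi$, and $X'$ is an orbit of $\Pi$. By substitution, $\Pi$ acts on $W$ by automorphisms that preserve $G$. If $\bar w\equiv_\theta\bar w'$ and $\theta\not\ge\eps$, then $f\circ t_{\bar w}$ and $f\circ t_{\bar w'}$ are congruent modulo $W_\theta$. Every $\bar w\in X'$ is joined to $\bar a$ by a chain of such steps, and the retractions move this chain into $X'$. Since $t_{\bar a}$ is the identity, $\Pi$ stabilizes the coset $G+f$.

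The size of this coset is prime to $p$, so it contains a fixed point $f'$ of $\Pi$. Then $f'(\bar x,\bar y)=[\bar x\equiv_\gamma\bar a]\cdot f'(\bar a,\bar y)$ and $f\in G+f'$, as required.
\end{proof}

The next proof averages over linear forms, as is customary for functions between modules of coprime order (cf.\ \cite{AMa,FKR}).

\begin{lem}\label{lem:fourier}
Let $U$ be a $q$-sort, and let $X$ be a finite product of sorts none of which is a $q$-sort. Let $\gamma\in\Con(\A)$, let $\bar a\in X$, and let $h$ be any map from a finite set $Y$ to $U$. Then $[\bar x\equiv_\gamma\bar a]\cdot h(y)$ lies in the subloop of $U^{X\times Y}$ generated by the functions $[t(\bar x)\equiv_\gamma\bar c]\cdot h(y)$, where $t\in D_2(X)^r$ and $\bar c\in A^r$.
\end{lem}

\begin{proof}
We first show that the characteristic function of $X\cap\bar a/\gamma$ is an $\F_q$-linear combination of the characteristic functions of the sets
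\begin{equation}\label{eq:sets}
\{\bar x\in X\mid t(\bar x)\equiv_\gamma\bar c\}.
\end{equation}
Multiplying two such functions amounts to concatenating the tuples $t$. By the choice of $r$, it suffices to treat $X=(U')^n$ for one sort $U'$, using tuples $t$ of length at most $|U'|$. After subtracting $\bar a$, we may assume that $\bar a$ is the zero tuple. If $U'$ is Boolean, we take $t=x_1\vee\dots\vee x_n$, where $o$ is the least element.

Let $U'$ be a $p$-sort with $p\ne q$. The $p$-loop $U'/\gamma$ has subloops $\{o\}=Z_0<\dots<Z_s=U'/\gamma$ with epimorphisms $\chi_j:Z_j\to\Z_p$ whose kernels are $Z_{j-1}$. Let $\varphi_j:U'/\gamma\to\F_q$ be $1$ on $\chi_j^{-1}(0)$, $-1$ on $\chi_j^{-1}(1)$, and $0$ elsewhere. For $\kappa\in\{0,\dots,p-1\}^n$, let $t_\kappa(\bar x)$ be a sum, bracketed in any way, in which $x_i$ occurs $\kappa_i$ times. On $Z_j^n$, the function
\[
\psi_j(\bar x):=p^{-n}\sum_\kappa\varphi_j(t_\kappa(\bar x))
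\]
is the characteristic function of $Z_{j-1}^n$, because a nonzero linear form takes the values $0$ and $1$ equally often. Hence $\psi_1\cdots\psi_s$ is the characteristic function of the zero tuple. Expanding this product gives the required combination.

Let $H$ be the $q$-loop generated by the functions $[\bar x\in X']\cdot h(y)$, where $X'$ runs through the $\gamma$-classes of $X$. For every union $S$ of such classes, $h_S:=[\bar x\in S]\cdot h(y)$ is the sum of the corresponding generators. Suppose that the $h_S$ with $S$ as in \eqref{eq:sets} do not generate $H$. Then a nonzero homomorphism $\chi:H\to\Z_q$ vanishes on them. But $\chi(h_S)$ depends linearly on the characteristic function of $S$. By the first part, $\chi$ vanishes on all generators of $H$, a contradiction.
\end{proof}

\begin{cor}\label{cor:coprime}
In Lemma~\ref{lem:fixed}, we have $f\in D_{k+r}(X\times A^k)$.
\end{cor}

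\begin{proof}
It suffices to consider $f=[\bar x\equiv_\gamma\bar a]\cdot h(\bar y)$. If $U$ is Boolean, then $h=o$ or $U=U[\gamma^*]$, and we use Lemma~\ref{lem:cut}(2). Otherwise we use Lemma~\ref{lem:fourier}, noting that $[\bar z\equiv_\gamma\bar c]\cdot h(\bar y)$ lies in $C_{r+k}$.
\end{proof}

\section{Producing nilpotent congruences}\label{sec:nil}

\begin{de}
A \emph{$p$-pair} is a pair $d=(b,c)$ of distinct elements of one $p$-sort. A sort $U$ is \emph{switched by $d$} if $U=U[\gamma^*]$ for some $\gamma\in\Con(\A)$ with $d\notin\gamma$.
\end{de}

We identify elements of $A$ with constant functions.

\begin{lem}\label{lem:nil}
Let $Z$ be a finite set, and let $\B$ be an algebra with $B\subseteq A^Z$. Assume that the members of $C_r$, applied pointwise, are term operations of $\B$, and that each fundamental operation of $\B$ acts at each point of $Z$ as a member of $C$, which may depend on the point. Let $d=(b,c)$ be a $p$-pair, and let $\sigma\in\Con(\B)$ satisfy:
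\begin{enumerate}
\item[(i)] $(e_U(u),o_U)\in\sigma$ for all $u\in B$ and all sorts $U$ switched by $d$;
\item[(ii)] $(e_Ug(b),e_Ug(c))\in\sigma$ for all $g\in\Pol_1(\B)$ and all sorts $U$ that are not $p$-sorts.
\end{enumerate}
Then $(b/\sigma,c/\sigma)$ generates a nilpotent $p$-congruence of $\B/\sigma$.
\end{lem}

\begin{proof}
For a binary operation $g$, write $G_w$ for the $|A|!$-th iterate of $z\mapsto g(z,w)$. Let $U$ be a $p$-sort that is not switched by $d$. We first show that
\begin{equation}\label{eq:twin}
G_c\circ G_b=G_c\text{ on }e_U(B)\quad\text{for all }g\in\Pol_2(\B)\text{ with values in }e_U(B).
\end{equation}
Polynomials of $\B$ act pointwise as members of $C$. So it is enough to prove this equation on $U$, for $g\in C_2$ with values in $U$. Each $G_w|_U$ is idempotent, and hence the identity or constant. If $w\equiv_\theta w'$ and $U[\theta]\ne U$, then $G_w|_U$ and $G_{w'}|_U$ are of the same kind, since they agree modulo $\theta$. The same is then true when $w\equiv_\gamma w'$, where $\gamma$ is the join of all $\theta$ with $U[\theta]\ne U$. This $\gamma$ satisfies $U=U[\gamma^*]$, so $d\in\gamma$. Thus $G_b|_U$ and $G_c|_U$ are both the identity or both constant, and \eqref{eq:twin} follows.

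Let $\alpha$ be the congruence of $\B$ generated by $\sigma$ and $d$, and let $\sigma\le\mu\prec\nu\le\alpha$. We show that $[\alpha,\nu]\le\mu$ and that $\nu/\mu$ is a $p$-congruence. We compute in $\B/\mu$, where $\nu$ is an atom and $\alpha$ is generated by $d$. By Lemma~\ref{lem:cover}, $\nu$ contains a pair of distinct elements $u,u'\in e_U(B/\mu)$ for some sort $U$. This pair is the image of $d$ under a unary polynomial. By (i) and (ii), $U$ is a $p$-sort that is not switched by $d$.

Suppose that $\alpha$ does not centralize $\nu$. All pairs in $\alpha$ and in $\nu$ are polynomial images of $(b,c)$ and $(u,u')$, respectively. Thus the failure of the term condition yields a binary polynomial $g$ with $g(u,b)=g(u',b)$ and $g(u,c)\ne g(u',c)$. The last two elements generate $\nu$. After composing $g$ with a unary polynomial and with $e_U$, we may assume that $g$ has values in $e_U(B/\mu)$, $g(u,c)=u$ and $g(u',c)=u'$. Now \eqref{eq:twin} gives $u=G_cG_b(u)=G_cG_b(u')=u'$, a contradiction.

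In particular, $\nu$ is abelian. The map $e_U$ is an endomorphism of the group $o/\nu$, so the group addition and the loop addition agree on $e_U(o/\nu)$. This set is a subloop of the $p$-loop $e_U(B/\mu)$ and contains $v:=u-u'\ne o$. Hence the order of $v$ is a power of $p$. Every pair in $\nu$ is a polynomial image of $(o,v)$, so all classes of $\nu$ are $p$-groups.

Applying this along a maximal chain from $\sigma$ to $\alpha$, we see that $\alpha/\sigma$ is nilpotent. Each of its classes is a nilpotent algebra under $m$, and hence has uniform congruences. Its size is therefore a product of class sizes of the quotients $\nu/\mu$, which is a power of $p$.
\end{proof}

\section{A finite test for finite generation}\label{sec:test}

Let $T=(d_1,\dots,d_t)$ be a possibly empty list of $p$-pairs. We write $d_i=(b_i,c_i)$, $Q_i:=\{b_i,c_i\}$, $K_T:=Q_1\times\dots\times Q_t$ and $\bar b:=(b_1,\dots,b_t)$.

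\begin{de}
Let $Y\subseteq A^n$, and let $D$ be a clone with $D_r\subseteq D\subseteq C$. Then $P_p(T,Y,D)$ is the least set of functions $u(\bar x,\bar y)$ from $K_T\times Y$ to $A$ that
\begin{enumerate}
\item[(P1)] contains $y_1,\dots,y_n$ and every member of $C(K_T\times Y)$ with values in a sort that is not a $p$-sort,
\item[(P2)] is closed under the operations of $D$, and
\item[(P3)] is closed under $u\mapsto[x_i=b_i]\cdot e_U(u)$ whenever $U$ is switched by $d_i$.
\end{enumerate}
\end{de}

The coordinates $x_i$ are not listed among the generators. On $K_T$, each operation in (P3) is a compatible function of $x_i$ and $u$, by Lemma~\ref{lem:cut}(2). Hence $P_p(T,Y,D)\subseteq C(K_T\times Y)$.

With $N$ from Theorem~\ref{thm:local}, we put
\[
N':=N+r,\qquad M:=|A|^{\,2^{|A|^2}|A|^{N'}}.
\]
Let $T_{p,\gamma}$ list, without repetition, all $p$-pairs that do not lie in $\gamma$. There are at most $M$ functions from $K_{T_{p,\gamma}}\times A^{N'}$ to $A$. By identifying equal arguments, we obtain
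\begin{equation}\label{eq:M}
P_p(T_{p,\gamma},A^{N'},C)=P_p(T_{p,\gamma},A^{N'},D_M).
\end{equation}

\begin{de}
The algebra $\A$ \emph{passes the test} if for every prime $p$, every $p$-sort $U$, every $\gamma\in\Con(\A)$, and every $h\in C_{N'}$ with values in $U[\gamma^*]$, the function $[\bar x=\bar b]\cdot h(\bar y)$ lies in the set \eqref{eq:M}.
\end{de}

This is a finite and decidable condition. We shall see that it is equivalent to finite generation. The first step is to obtain finite generation on products of two element sets.

\begin{lem}\label{lem:cubes}
Assume condition {\rm(2)} of Theorem~\ref{thm:main}. For every list $T$ of $p$-pairs and every $n_0\ge1$, there is $k$ such that $C(Y)=D_k(Y)$ for all sets
\[
Y=Q_1^{n_1}\times\dots\times Q_t^{n_t}\times A^{n_0}\qquad(n_1,\dots,n_t\ge0).
\]
\end{lem}

\begin{proof}
We use induction on $t$. For $t=0$, take $k=n_0$. For $t\ge1$, write $d_1=d=(b,c)$ and $Q=Q_1$. Choose $k\ge n_0+r$ that works for $(d_2,\dots,d_t)$ and $n_0+N$. Fix $Y=Q_2^{n_2}\times\dots\times Q_t^{n_t}\times A^{n_0}$. Then
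\begin{equation}\label{eq:ih}
C(A^j\times Y)=D_k(A^j\times Y)\quad\text{for }0\le j\le N.
\end{equation}
Let $\B$ be the subalgebra of $\ABar^Y$ with universe $C(Y)$. For $u,u'\in B$ and $\bar a\in Q^n$, define $\langle u,u'\rangle_{\bar a}$ on $Q^n\times Y$ to be $u(\bar y)$ at $(\bar a,\bar y)$, and $u'(\bar y)$ at $(\bar w,\bar y)$ for $\bar w\ne\bar a$. Let $\sigma$ consist of those $(u,u')$ for which $\langle u,u'\rangle_{\bar a}\in D_k(Q^n\times Y)$ for all $n$ and $\bar a$. This relation is closed under $m$. The unary polynomials of $\B$ are given by the members of $C(A\times Y)$, so by \eqref{eq:ih}, $\sigma$ is reflexive and closed under unary polynomials. Thus $\sigma\in\Con(\B)$.

Condition (i) of Lemma~\ref{lem:nil} holds by Lemma~\ref{lem:cut}(2). For (ii), we apply Lemma~\ref{lem:fixed} to a compatible function that defines $e_Ug$, taking for $X$ a $p$-sort containing $Q$. It expresses $(e_Ug(b),e_Ug(c))$ by loop operations in terms of diagonal pairs and pairs $(h|_Y,o)$ or $(o,h|_Y)$, where $h$ is compatible with values in $U[\gamma^*]$ and $d\notin\gamma$. Now $\langle h|_Y,o\rangle_{\bar a}$ is a restriction of the compatible function $[\bar w\equiv_\gamma\bar a]\cdot h(\bar y)$. Its domain $Q^n\times Y$ lies in $X'\times A^{n_0}$ for a product $X'$ of $p$-sorts. So $(h|_Y,o)\in\sigma$ by Corollary~\ref{cor:coprime}, and (ii) follows.

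By Lemma~\ref{lem:nil} and our assumption, $d$ generates a supernilpotent congruence of $\B/\sigma$. Let $U$ be any sort, let $d\notin\gamma$, and let $h$ be compatible with values in $U[\gamma^*]$. For every $n$, the function $[\bar w\equiv_\gamma(b,\dots,b)]\cdot h(\bar y)$ defines an $n$-ary polynomial of $\B$. Its value is $h|_Y$ at $(b,\dots,b)$ and $o$ elsewhere on $Q^n$. Hence (S) gives
\begin{equation}\label{eq:hsigma}
(h|_Y,o)\in\sigma.
\end{equation}

By Theorem~\ref{thm:local}, it remains to show that the restriction $f$ of an $N$-local function to $Q^{n_1}\times Y$ lies in $D_k(Q^{n_1}\times Y)$. Let $\gamma$ be the congruence in its definition. If $d\in\gamma$, then $f$ depends on at most $N$ of the first $n_1$ variables, and \eqref{eq:ih} applies. If $d\notin\gamma$, then $f=\langle h|_Y,o\rangle_{\bar a}$ for some $\bar a$ and some $h$ as above, and \eqref{eq:hsigma} applies.
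\end{proof}

The number $k$ in this lemma is used only to obtain algebras of finite type, to which Proposition~\ref{pro:ms} applies.

\begin{lem}\label{lem:pass}
If condition {\rm(2)} of Theorem~\ref{thm:main} holds, then $\A$ passes the test.
\end{lem}

\begin{proof}
Fix $p,U,\gamma,h$ as in the test, and put $T:=T_{p,\gamma}$. Take $k\ge r$ from Lemma~\ref{lem:cubes} for $T$ and $n_0=N'$. Put $D:=D_k$ and $T_j:=(d_1,\dots,d_j)$. A \emph{$j$-domain} is a set
\[
Y=Q_{j+1}^{n_{j+1}}\times\dots\times Q_t^{n_t}\times A^{N'}\qquad(n_{j+1},\dots,n_t\ge0).
\]
Define $H_{j,Y}$ on $K_{T_j}\times Y$ as follows. If, for all $i$, every coordinate from a factor $Q_i$ equals $b_i$, its value is $h$ applied to the last $N'$ coordinates. Otherwise its value is $o$. We show by induction on $j$ that $H_{j,Y}\in P_p(T_j,Y,D)$ for all $j$-domains $Y$. The case $j=t$ is the assertion.

Since no $d_i$ lies in $\gamma$, Lemma~\ref{lem:cut} gives $H_{0,Y}\in C(Y)=D(Y)$. This settles $j=0$.

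For the step from $j$ to $j+1$, write $d_{j+1}=(b,c)$ and $Q=Q_{j+1}$. Let $Y$ be a $(j+1)$-domain; it is also a $j$-domain. Put $B:=P_p(T_j,Y,D)$ and $B':=P_p(T_{j+1},Y,D)$. With the operations in $C_k$ and those in (P3), $B$ becomes a finite Mal'cev algebra $\B$ of finite type. For $u,u'\in B$, let $\langle u,u'\rangle$ be the function on $K_{T_{j+1}}\times Y$ that equals $u$ for $x_{j+1}=b$ and $u'$ for $x_{j+1}=c$. Put
\[
\sigma:=\{(u,u')\in B^2\mid\langle u,u'\rangle\in B'\}.
\]
This is a subalgebra of $\B^2$, and it contains $(u,u)$ for every generator $u$ from (P1). Hence it is reflexive, and so it is a congruence.

Condition (i) of Lemma~\ref{lem:nil} follows from (P3) for $B'$. If $g\in\Pol_1(\B)$, then substituting $x_{j+1}$ for its variable shows that $\langle g(b),g(c)\rangle\in C(K_{T_{j+1}}\times Y)$. So (ii) follows from (P1) for $B'$. By Lemma~\ref{lem:nil} and Proposition~\ref{pro:ms}, $(b,c)$ generates a supernilpotent congruence of $\B/\sigma$. Choose $n$ as in (S).

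For $u\in P_p(T_j,Q^n\times Y,D)$ and $\bar w\in Q^n$, obtain $u_{\bar w}$ from $u$ by fixing the coordinates from $Q^n$ at $\bar w$. We claim that $u_{\bar w}\in B$, and that $\bar w\mapsto u_{\bar w}/\sigma$ is induced by a polynomial of $\B/\sigma$. This is clear for the coordinate functions, and it is preserved by (P2) and (P3). Let $u$ be one of the other generators in (P1). Then each $u_{\bar w}$ is a generator of $B$. If $\bar w$ and $\bar w'$ differ in one position, where they have the entries $b$ and $c$, then $\langle u_{\bar w},u_{\bar w'}\rangle$ is a generator of $B'$. So $u_{\bar w}/\sigma$ does not depend on $\bar w$, and the claim follows.

By the induction hypothesis, the claim applies to $u=H_{j,Q^n\times Y}$. Here $u_{(b,\dots,b)}=H_{j,Y}$, and all other $u_{\bar w}$ equal $o$. By (S), $(H_{j,Y},o)\in\sigma$. This means that $H_{j+1,Y}=\langle H_{j,Y},o\rangle\in B'$.
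\end{proof}

The test only concerns the values of functions on $K_T\times A^{N'}$. We now recover total functions from it.

\begin{lem}\label{lem:sound}
If $\A$ passes the test, then $C=D_M$.
\end{lem}

\begin{proof}
Put $D:=D_M$, and note that $M\ge N'+r$. Fix $p,U,\gamma,h$ as in the test, and put $T:=T_{p,\gamma}$. Let $R$ be the loop of all $h':A^{N'}\to U$ such that
\[
[\bar w\equiv_\gamma\bar a]\cdot h'(\bar y)\in D(X\times A^{N'})
\]
for every finite product $X$ of $p$-sorts and every $\bar a\in X$. The first two steps show that $h\in R$.

\emph{Step 1.} Put $\Omega_i:=\{(i,\delta)\mid\delta\in\Con(\A),\ d_i\notin\delta\}$ and $\Omega:=\Omega_1\cup\dots\cup\Omega_t$. Let $F$ assign a function $F(S):A^{N'}\to A$ to each $S\subseteq\Omega$. We call $F$ \emph{admissible} if for all $X,\bar a$ as above and all $S\subseteq\Omega$, the function
\[
(\bar w,\bar y)\mapsto F\bigl(\{(i,\delta)\in S\mid\bar w\equiv_\delta\bar a\}\bigr)(\bar y)
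\]
lies in $D(X\times A^{N'})$. Admissible maps have the following properties.
\begin{enumerate}
\item[(a)] They include the maps $S\mapsto y_j$, and they are closed under $D$.
\item[(b)] If $F$ is admissible and $S_0\subseteq\Omega$, then $S\mapsto F(S\cap S_0)$ is admissible.
\item[(c)] If $F$ is admissible, $(i,\delta)\in\Omega$, and $U'$ is a sort with $U'=U'[\delta^*]$, then $S\mapsto[(i,\delta)\in S]\cdot e_{U'}(F(S))$ is admissible.
\item[(d)] If the sort $U'$ is not a $p$-sort, $g\in C_{N'}$ has values in $U'[\delta^*]$, and $I\times\{\delta\}\subseteq\Omega$, then $S\mapsto[I\times\{\delta\}\subseteq S]\cdot g$ is admissible.
\end{enumerate}
Items (a) and (b) are immediate, (c) follows from Lemma~\ref{lem:cut}(2), and (d) from Corollary~\ref{cor:coprime}.

For $\bar x\in K_T$, let $S(\bar x)$ be the union of those $\Omega_i$ with $x_i=b_i$. We claim that every member of $P_p(T,A^{N'},D)$ has the form $F(S(\bar x))(\bar y)$ with $F$ admissible. By (a) and (c), only the generators in (P1) with values in a sort $U'$ other than a $p$-sort need attention. By Lemma~\ref{lem:fixed}, it suffices to consider $[\bar x\equiv_\delta\bar a]\cdot g(\bar y)$ with $g$ as in (d). On $K_T$, the condition $\bar x\equiv_\delta\bar a$ is either false, or a conjunction of conditions $x_i=b_i$ or $x_i=c_i$ for the indices $i$ with $d_i\notin\delta$. Since $[x_i=c_i]\cdot u=u-[x_i=b_i]\cdot u$, the claim follows from (d).

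\emph{Step 2.} Since $\A$ passes the test, there is an admissible $F$ with $F(S(\bar x))=[\bar x=\bar b]\cdot h$ for all $\bar x\in K_T$. After applying $e_U$, all $F(S)$ have values in $U$. For $i=1,\dots,t$ in turn, replace $F(S)$ by $F(S)-F(S\setminus\Omega_i)$. This preserves admissibility and does not change any $F(S(\bar x))$; in particular, $F(\Omega)=h$. The resulting $F$ satisfies
\begin{equation}\label{eq:cover}
F(S)=o\quad\text{whenever }S\cap\Omega_i=\emptyset\text{ for some }i.
\end{equation}

We show that every admissible $U$-valued $F$ with \eqref{eq:cover} has $F(\Omega)\in R$. Order the subsets of $\Omega$ linearly, extending inclusion. If $F$ vanishes, there is nothing to prove. Otherwise, let $S_0$ be the first set with $h_0:=F(S_0)\ne o$. Then
\[
F_0(S):=F(S\cap S_0)=[S_0\subseteq S]\cdot h_0
\]
is admissible. Hence $[\bar w\equiv_{\delta_0}\bar a]\cdot h_0(\bar y)\in D(X\times A^{N'})$ for all $X$ and $\bar a$, where $\delta_0$ is the meet of the congruences that occur in $S_0$. By \eqref{eq:cover}, no $d_i$ lies in $\delta_0$. As $T$ lists all $p$-pairs outside $\gamma$, every $\gamma$-class of $X$ is a disjoint union of $\delta_0$-classes of $X$. Summing over these gives $h_0\in R$.

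The map $F-F_0$ is admissible, satisfies \eqref{eq:cover}, and vanishes up to and including $S_0$. By downward induction on $S_0$, we have $F(\Omega)-h_0\in R$, and thus $F(\Omega)\in R$. This proves $h\in R$.

\emph{Step 3.} By Theorem~\ref{thm:local}, it remains to show that $D$ contains every $N$-local function $f=[\bar x\equiv_\gamma\bar a]\cdot g(x_{i_1},\dots,x_{i_N})$. Let $U$ be its sort. If $U$ is Boolean, then $f=o$ or $U=U[\gamma^*]$, and Lemma~\ref{lem:cut}(2) applies.

Let $U$ be a $p$-sort. By Lemma~\ref{lem:cover}, $x_i\equiv_\gamma a_i$ holds if and only if $\rho_j(x_i)\equiv_\gamma\rho_j(a_i)$ for all $j$. So $f$ arises by substituting unary compatible functions into a function
\[
[\bar w'\equiv_\gamma\bar a_2]\cdot[\bar w\equiv_\gamma\bar a_1]\cdot g(\bar y).
\]
Here $\bar w$ ranges over a product of $p$-sorts, $\bar w'$ over a product of other sorts, and $\bar y$ over $A^N$. By Lemma~\ref{lem:fourier}, applied to $\bar w'$, this function lies in the loop generated by functions
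\[
[\bar w\equiv_\gamma\bar a_1]\cdot h(t(\bar w'),\bar y),\qquad\text{where }h(\bar z,\bar y)=[\bar z\equiv_\gamma\bar c]\cdot g(\bar y)
\]
and the $r$ components of $t$ come from $D_2$. Each such $h$ lies in $C_{N'}$ and has values in $U[\gamma^*]$, so $h\in R$ by Step 2. Hence $f\in D$.
\end{proof}

\section{Two modules with isomorphic congruence lattices}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\ell_1,\dots,\ell_6$ be the linear forms
\[
s,\quad s+t,\quad s+2t,\quad 3(s+3t),\quad 4(s+4t),\quad 2t
\]
on $\F_5^2$. Their sum is $0$, and their kernels $L_1,\dots,L_6$ are the six lines of $\F_5^2$. Let $X,Y,Z$ be copies of $\F_5^2$, and put
\[
V:=\Bigl\{v\in\F_5^6\Bigm|\sum_i v(i)=0\Bigr\},\qquad V_i:=\{v\in V\mid v(i)=0\}.
\]
Define $\iota:\F_5^2\to V$ by $\iota(z):=(\ell_i(z))_i$, and let $E$ be its image.

For a permutation $\pi\in S_6$, let $H_\pi$ consist of the maps $y\mapsto(\kappa_i\ell_{\pi(i)}(y))_i$ from $Y$ to $V$, where $\sum_i\kappa_i\ell_{\pi(i)}=0$. This space has dimension $4$. Evaluation at a nonzero $y\in L_{\pi(i)}$ maps $H_\pi$ injectively into $V_i$, and hence onto $V_i$.

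Let $\mathbf M_\pi$ be $X\oplus Y\oplus Z\oplus V$, as a module over the ring generated by the four projections, all linear maps $X\to Z$, the map $\iota:Z\to V$, and $H_\pi$. Its submodules are the sums of subspaces $X'\oplus Y'\oplus Z'\oplus V'$ with
\[
X'\ne0\Rightarrow Z'=Z,\qquad\iota(Z')\subseteq V',\qquad L_{\pi(i)}\subseteq Y'\Rightarrow V_i\subseteq V'.
\]
Every permutation of the lines of $Y$ gives an automorphism of its subspace lattice. Therefore all $\mathbf M_\pi$ have isomorphic congruence lattices.

Let $f$ be a compatible function of $\mathbf M_\pi$. We write its $j$-th argument as $(x_j,y_j,z_j,v_j)$ and its components as $f_X,f_Y,f_Z,f_V$. Call a function \emph{affine} if it is a linear combination of its arguments with scalar coefficients, plus a constant. On a finite $\F_5$-space of dimension at least $2$, every function that preserves all congruences is affine \cite[Satz 5]{No}. From the list of submodules, we see that $f_X$ is an affine function of $\bar x$ and that $f_Y$ is an affine function of $\bar y$. Also, $f_Z$ depends only on $(\bar x,\bar z)$ and is affine in $\bar z$ for fixed $\bar x$.

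Similarly, $f_V$ is affine in $\bar v$ for fixed $\bar x,\bar y,\bar z$. Changing $\bar x$ or $\bar z$ changes $f_V$ by an element of $E$. Changing one $y_j$ by an element of $L_{\pi(i)}$ changes $f_V$ by an element of $V_i$. These are proper subspaces of $V$, so the coefficients $\alpha_j$ of the $v_j$ are constants. With $g(\bar y):=f_V(0,\bar y,0,0)$, we get $f_V=\sum_j\alpha_jv_j+g(\bar y)+\iota(F(\bar x,\bar y,\bar z))$ for some $F$. The submodules $Z'\oplus\iota(Z')$ show that $F$ is affine in $\bar z$. Changing $y_j$ by an element of $L_{\pi(i)}$ changes $F$ by an element of $\iota^{-1}(V_i)=L_i$, so the coefficients of the $z_j$ do not depend on $\bar y$. Altogether,
\begin{equation}\label{eq:fv}
f_V=\sum_j\alpha_jv_j+g(\bar y)+\iota\Bigl(\sum_j\beta_j(\bar x)z_j+R(\bar x,\bar y)\Bigr),
\end{equation}
where $R$, as a function of any one $y_j$, maps cosets of $L_{\pi(i)}$ into cosets of $L_i$.

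\emph{A finitely generated case.} Since $|\mathrm{PGL}_2(\F_5)|=120<720$, we can choose $\pi$ such that no invertible linear map sends $L_{\pi(i)}$ to $L_i$ for all $i$. Let $\varphi:\F_5^2\to\F_5^2$ fix $0$ and map cosets of $L_{\pi(i)}$ into cosets of $L_i$ for all $i$. In the domain and in the codomain, choose coordinates in which the lines belonging to $i=1,2,3$ are $s=0$, $t=0$ and $s+t=0$. Then $\varphi(s,t)=(\varphi_1(s),\varphi_2(t))$, and $\varphi_1(s)+\varphi_2(t)$ depends only on $s+t$. So $\varphi_1=\varphi_2$ is additive, and $\varphi$ is zero or an invertible linear map. By the choice of $\pi$, it is zero. Hence $R$ does not depend on $\bar y$.

Every $Z$-valued function $\sum_j\beta_j(\bar x)z_j+R(\bar x)$ is a sum of functions $[\bar x=\bar a]\cdot z$, where $z$ is a constant or some $z_j$, and $o=0$. These are composed from polynomials and the binary compatible functions $[x_1=a]\cdot z_2$. This accounts for $f_Z$ and for the last summand of \eqref{eq:fv}.

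It remains to treat $g$. Its $i$-th coordinate $g_i$ is invariant under translating any $y_j$ by $L_{\pi(i)}$, and $\sum_i g_i=0$. Consider a mixed difference of $g_i$ with respect to five distinct variables. We may change the five increments modulo $L_{\pi(i)}$ so that they lie on the five other lines, one on each. The resulting difference operator annihilates every $g_{i'}$ with $i'\ne i$, and hence also $g_i$. By inclusion and exclusion, $g$ is an integer combination of the functions obtained from it by setting all but at most four variables to $0$. These are compatible. So $\Comp(\mathbf M_\pi)$ is generated by its $4$-ary members.

\emph{A case that is not finitely generated.} Let $\pi$ be the identity. Then $R$ is affine in $\bar y$, say $R=\sum_j\tau_j(\bar x)y_j+R_0(\bar x)$. Put
\[
\Delta f:=f_V(\bar x,\bar y,\bar z,\bar v)-f_V(\bar x,0,\bar z,\bar v).
\]
Represent the coordinates of $\Delta f$ by reduced polynomials over $\F_5$, and let $\deg f$ be their largest total degree in the coordinates of $\bar x$. Let $f$ be $k$-ary, and let $f^1,\dots,f^k$ be compatible. By \eqref{eq:fv}, $\Delta(f(f^1,\dots,f^k))$ is the sum of $\sum_j\alpha_j\Delta f^j$, a function of $\bar y$ alone, and
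\[
\iota\Bigl(\sum_j\tau_j(f^1_X,\dots,f^k_X)\,\bigl(f^j_Y(\bar y)-f^j_Y(0)\bigr)\Bigr).
\]
Each $\tau_j$ has degree at most $8k$, and the $f^j_X$ are affine. By induction on terms, $\deg$ is at most $8k$ on the clone generated by the $k$-ary compatible functions.

On the other hand, $y\mapsto\iota(y)$ belongs to $H_\pi$, and every submodule with $X'\ne0$ contains $E$. So $[x_1=\dots=x_n=0]\cdot\iota(y_1)$ is compatible for all $n$, and its degree is $8n$. Thus $\Comp(\mathbf M_\pi)$ is not finitely generated.
\end{proof}

\section{The proofs of the theorems}\label{sec:proofs}

The case $|A|=1$ is trivial, so we keep the notation of Sections~\ref{sec:prelim} to~\ref{sec:test}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alg}]
If $C$ is finitely generated, then every algebra in the variety generated by $\ABar$ is term equivalent to an algebra of finite type. Proposition~\ref{pro:ms} then yields condition (2). By Lemma~\ref{lem:pass}, condition (2) implies that $\A$ passes the test. By Lemma~\ref{lem:sound}, this implies $C=D_M$, so $C$ is finitely generated. Hence all four statements are equivalent.

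The algorithm computes the sorts and $r$, then $N$ as in Theorem~\ref{thm:local}, and then $M$. It carries out the test by closing the generators in (P1) under $C_M$ and the operations in (P3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac} and Theorem~\ref{thm:groups}]
If $\A$ is finite and of finite type, then $\Pol(\A)$ is finitely generated. So if the algorithm of Theorem~\ref{thm:alg} reports that $C$ is not finitely generated, then $\A$ is not affine complete. Otherwise, $\A$ is affine complete if and only if $C_M=\Pol_M(\A)$, and both of these finite sets can be computed. Groups have the Mal'cev term $xy^{-1}z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Assume the condition on the intervals. We claim that $\gamma^*$ cuts $\Con(\A)$ for every $\gamma$. This is clear for $\gamma=\mathbf1$. Otherwise $\sigma_i\le\gamma<\sigma_{i+1}$ for some $i$, and $\sigma_i\le\gamma^*\le\sigma_{i+1}$. If $\gamma^*\ne\sigma_i$, then $\gamma$ and $\gamma^*$ witness that $\IntI[\sigma_i,\sigma_{i+1}]$ splits. This interval then has two elements, so $\gamma^*=\sigma_{i+1}$.

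It follows that the map $\kappa$ that fixes $o/\gamma^*$ pointwise and sends all other elements to $o$ is compatible. By Lemma~\ref{lem:cut}, so is the binary function that sends $(x,z)$ to $\kappa(z)$ if $x\equiv_\gamma a$, and to $o$ otherwise. Every $N$-local function is composed from such functions and a member of $C_N$. By Theorem~\ref{thm:local}, $C$ is finitely generated.

For the converse we follow \cite[Section 7]{ALM}. Suppose that $I=\IntI[\sigma_i,\sigma_{i+1}]$ has more than two elements and splits, with witnesses $\delta$ and $\eps$. By \cite[Theorem 6.2 and Proposition 5.5]{ALM}, any two prime intervals of $I$ are projective. Moreover, $I$ has distinct coatoms $\eta_1,\eta_2$, since a unique coatom would cut $\Con(\A)$.

We compute commutators in $\ABar$. For a fixed congruence $\eta$, the inequality $[\eta,\nu]\le\mu$ is invariant under projectivity of $\IntI[\mu,\nu]$ \cite[Lemma 5.3]{ALM}. From $[\eta_j,\sigma_{i+1}]\le\eta_j$, we obtain
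\[
[\sigma_{i+1},\nu]=[\eta_1,\nu]\vee[\eta_2,\nu]\le\mu\quad\text{for all }\mu\prec\nu\text{ in }I.
\]
So $\alpha:=\sigma_{i+1}/\sigma_i$ is nilpotent. Each $\nu/\mu$ is a minimal abelian congruence, and hence a $p$-congruence for some prime $p$. Projective quotients have the same class sizes \cite[proof of Lemma 7.2]{ALM}, so $p$ is the same throughout $I$. As at the end of the proof of Lemma~\ref{lem:nil}, $\alpha$ is a $p$-congruence.

Choose $(b,c)\in\sigma_{i+1}\setminus\delta$ and $(o,v)\in\eps\setminus\sigma_i$. We have $\eps\le\delta^*$. By Lemma~\ref{lem:cut}, for every $n$ the function with value $v$ on $(b/\delta)^n$ and value $o$ elsewhere is compatible. By (S), $\alpha$ is not a supernilpotent congruence of $\ABar/\sigma_i$. Theorem~\ref{thm:main} shows that $C$ is not finitely generated.
\end{proof}

\begin{thebibliography}{AMM14}

\bibitem[Aic10]{Ai} E. Aichinger, \emph{Constantive Mal'cev clones on finite sets are finitely related}, Proc. Amer. Math. Soc. 138 (2010).

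\bibitem[AE06]{AE} E. Aichinger and J. Ecker, \emph{Every $(k+1)$-affine complete nilpotent group of class $k$ is affine complete}, Internat. J. Algebra Comput. 16 (2006).

\bibitem[AH19]{AH} E. Aichinger and G. Horv\'ath, \emph{Congruence preserving expansions of nilpotent algebras}, arXiv:1903.07148.

\bibitem[AKR26]{AKR} E. Aichinger, M. Kapl and B. Rossi, \emph{Polynomial interpolation of partial functions in finite algebras with a Mal'cev term}, arXiv:2603.29589.

\bibitem[ALM15]{ALM} E. Aichinger, M. Lazi\'c and N. Mudrinski, \emph{Finite generation of congruence preserving functions}, arXiv:1503.08487.

\bibitem[AMa07]{AMa} E. Aichinger and P. Mayr, \emph{Polynomial clones on groups of order $pq$}, Acta Math. Hungar. 114 (2007).

\bibitem[AMM14]{AMM} E. Aichinger, P. Mayr and R. McKenzie, \emph{On the number of finite algebraic structures}, J. Eur. Math. Soc. 16 (2014); arXiv:1103.2265.

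\bibitem[AMu10]{AM} E. Aichinger and N. Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis 63 (2010).

\bibitem[Bru58]{Br} R. H. Bruck, \emph{A survey of binary systems}, Springer, 1958.

\bibitem[Bul01]{Bu} A. Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra 13, 2001.

\bibitem[DS04]{DS} H. Derksen and J. Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004).

\bibitem[FKR26]{FKR} S. Fioravanti, M. Kompatscher and B. Rossi, \emph{Clonoids over vector spaces}, arXiv:2602.04034.

\bibitem[FM87]{FM} R. Freese and R. McKenzie, \emph{Commutator theory for congruence modular varieties}, Cambridge University Press, 1987.

\bibitem[Hig52]{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952).

\bibitem[HM88]{HM} D. Hobby and R. McKenzie, \emph{The structure of finite algebras}, Contemporary Mathematics 76, Amer. Math. Soc., 1988.

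\bibitem[KP02]{KP} K. Kaarli and A. Pixley, \emph{The decidability of the affine completeness generation problem}, Algebra Universalis 48 (2002), 129--131.

\bibitem[Kea99]{Ke99} K. A. Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra Universalis 42 (1999).

\bibitem[Kea01]{Ke01} K. A. Kearnes, \emph{Tame congruence theory is a localization theory}, lecture notes, Budapest, 2001.

\bibitem[MS21]{MS} P. Mayr and \'A. Szendrei, \emph{Algebras from congruences}, Algebra Universalis 82 (2021); arXiv:1910.00689.

\bibitem[N\"ob76]{No} W. N\"obauer, \emph{\"Uber die affin vollst\"andigen, endlich erzeugbaren Moduln}, Monatsh. Math. 82 (1976).

\end{thebibliography}

\end{document}
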